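# The rim of the flat top in Newton's problem: a sharp slope estimate and vanishing curvature

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a convex body and let $M>0$. Newton's problem is to minimize
$$F(u)=\int_\Omega\frac{dx}{1+|\nabla u|^2}$$
over concave $u:\Omega\to[0,M]$. The physical case is $n=2$. Minimizers exist and satisfy $|\nabla u|\notin(0,1)$ wherever they are differentiable ([2]; see [3, §2] for the statements in every dimension).

Let $u$ be an upper semicontinuous minimizer. Its maximum is $M$, since otherwise a multiple of $u$ would be better. We call $L=\{u=M\}$ the *top* and $\partial L$ the *rim*, and write $\nu$ for the outer unit normal of $L$. As in [6], Theorems 1 and 2 assume that **$L$ has nonempty interior**. This holds whenever $M$ is less than the inradius of $\Omega$. Gradients near the rim are always taken at differentiability points outside $L$.

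**Previous results.** Buttazzo, Ferone and Kawohl [2] conjectured that the slope at the rim is 1. For $n=2$, Plakhov ([6, Theorem 4], [7]) proved that $|\nabla u(x)|\to1$ as $x\to\bar x$, for almost every $\bar x\in\partial L$. His proof covers every regular rim point but gives no rate. He later obtained necessary conditions at other ridge points [9].

For a disc $\Omega$, computations suggest that $L$ is a regular polygon or a segment [4, 12]. This is known within a restricted class of developable bodies [5]. The developability theorems for true minimizers [1, 8, 10] apply on open sets where $u$ is $C^2$ or $C^1$, and such sets are not known to exist. I know of no earlier result that excludes even a circular top without a regularity assumption.

**New results.** No regularity of $u$ or $\Omega$ is assumed.

**Theorem 1.** *There is an absolute constant $\gamma>0$ with the following property. Let $n=2$ and let $\kappa$ be the curvature measure of the rim. There is a set $\Sigma\subset\partial L$ of Hausdorff dimension at most $1-\gamma$ such that:*

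*(a) $\kappa(\partial L\setminus\Sigma)=0$. For $\bar x\in\partial L\setminus\Sigma$, the tangent turns by $O(r^{1+\gamma})$ on the arc of length $r$ centred at $\bar x$.*

*(b) At every $\bar x\in\partial L\setminus\Sigma$, and more generally wherever $L$ has an inner tangent disc,*
$$\nabla u(x)=-\nu(\bar x)+O(|x-\bar x|).$$

In particular, every $C^{1,1}$ arc of the rim is a straight segment.

**Theorem 2.** *Let $n\ge2$ and let $\varrho$ be the inradius of $L$.*

*(a) For $0<T<M$,*
$$\int_{\{M-T<u<M\}}(|\nabla u|-1)\,dx\le \frac{n\operatorname{Per}(\Omega)}{2\varrho}\,T^2.$$

*(b) For $\mathcal H^{n-1}$-almost every $\bar x\in\partial L$, we have $\nabla u(x)=-\nu(\bar x)+O(r\log^2r)$, where $r=|x-\bar x|$.*

*(c) The Gauss curvature of $\partial L$ vanishes at every point where $\partial L$ has a second-order expansion, hence almost everywhere.*

**Theorem 3.** *Let $\Omega$ be a regular $k$-gon of inradius 1 centred at the origin. For $0<M<M_0(k)$ the minimizer is unique. Its level sets are $\{u\ge M-t\}=r(t)\Omega$, where $r$ is Newton's classical radial profile (14). Near each rim point other than a vertex,*
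$$|\nabla u(x)|=1+\operatorname{dist}(x,L)/r(0)+O(\operatorname{dist}(x,L)^2).$$

Thus, for $n=2$, the rate in Theorem 1(b) and the exponent in Theorem 2(a) are optimal. I do not prove that $L$ is always a polygon: Theorem 1 allows infinitely many corners or a Cantor part of $\kappa$.

The proofs use planar cuts, as in [6], and Plakhov's nose stretching [8]. The main new point is that these two one-sided variations give opposite inequalities, which fit together through Fenchel's inequality. Near a curved rim they force a blow-up to be quadratic. The second-order instability found by Brock, Ferone and Kawohl [1] then gives a contradiction. Standard facts about convex bodies can be found in [11].

## 2. Preliminaries

Use the depth $t$ below the top as the vertical coordinate, and put
$$\mathcal C=\{(x,t):x\in\Omega,\ M-u(x)\le t\le M\},\qquad L_t=\{u\ge M-t\}.$$
A convex body $\mathcal B$ is *admissible* if $\Omega\times\{M\}\subset\mathcal B\subset\Omega\times[0,M]$. For any convex body, with outer normal $N$, let
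$$J(\mathcal B)=\int_{\partial\mathcal B}|N_t|(1-N_t^2)\,d\mathcal H^n .$$
On admissible bodies $J=|\Omega|-F$, so $\mathcal C$ maximizes $J$ among them. By weak continuity of surface area measures, $J$ is continuous in the Hausdorff metric.

At a regular point of $\partial\mathcal C$ with $0<t<M$, the supporting half-space has the form
$$x\cdot\omega-vt\le b,\qquad |\omega|=1,\quad 0\le v\le1. \tag{1}$$
Here $v=1/|\nabla u|$, or $v=0$ on a vertical wall. These half-spaces cut $\mathcal C$ out of the slab $0\le t\le M$. Consequently $x\in L$ whenever $B_M(x)\subset\Omega$. The coarea formula gives
$$J(\mathcal C)=\int_0^M\!\!\int_{\partial L_t}g(v)\,d\mathcal H^{n-1}dt,\qquad g(v)=\frac v{1+v^2}.$$
The same formula, with $v\ge0$, holds for every admissible body.

Passing to the limit in (1) at a regular point $\bar x$ of $\partial L$ gives
$$(x-\bar x)\cdot\nu(\bar x)\le t\quad\text{on }\mathcal C. \tag{2}$$

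**A chart.** Write $x=(x_1,y)$ with $y\in\mathbb R^d$, $d=n-1$. Put
$$X(t,y)=\max\{x_1:(x_1,y)\in L_t\},\qquad \phi=t-X.$$
The function $\phi$ is convex. Write $(q,p)=(\phi_t,\nabla_y\phi)$. The graph of $X$ contributes $\frac12\int(1-W(\nabla\phi))\,dt\,dy$ to $J$, where
$$W(q,p)=1-\frac{2(1-q)(1+|p|^2)}{1+(1-q)^2+|p|^2}=\frac{q^2-(1-2q)|p|^2}{1+(1-q)^2+|p|^2}.$$

By (1), $0\le1-q\le\sqrt{1+|p|^2}$. In particular $-|p|\le q\le1$, so $\phi$ is Lipschitz up to $t=0$ in the charts used below. In this range,
$$W(q,p)\ge q^2/4-|p|^2. \tag{3}$$
Indeed, if $|p|\le1$, the denominator is at most 4 and at least $1-2q$. If $|p|\ge1$, then $|q|\le|p|$ and $W\ge1-\sqrt{1+|p|^2}\ge-|p|^2/2$.

**Cuts.** Let $U$ be a bounded open set of $(t,y)$-space, and let $\psi$ be convex with $\psi\le\phi$ near $\partial U$ in $\{t\ge0\}$. Replacing $\phi$ by $\max(\phi,\psi)$ in $U$ gives an admissible body, provided the cut reaches neither the base nor the opposite side of $\mathcal C$. All our cuts are small enough for this. Hence
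$$\int_{U\cap\{t>0\}}\big[W(\nabla\max(\phi,\psi))-W(\nabla\phi)\big]\ge0. \tag{4}$$

Take $\psi=\ell=h+\beta\cdot y-Kt$ with $K>0$, and let $S$ be the set where $\phi<\ell$. Since $W(-K,\beta)\le K^2/2$, (3) and (4) give
$$\int_S\phi_t^2\le4\int_S|\nabla_y\phi|^2+2K^2|S|. \tag{5}$$

The *frame at* a regular rim point $\bar x$ is the coordinate system with $\bar x=0$ and $\nu(\bar x)=e_1$. In it $\phi\ge0$, by (2).

**Lemma 1.** *Let $\varpi(r)=r$ or $r\log^2r$. Suppose that in the frame at $\bar x$ we have $\phi(t,0)+\phi(0,y)\le Cr\varpi(r)$ for $t,|y|\le r$ and small $r$. Then $\nabla u(x)=-\nu(\bar x)+O(\varpi(|x-\bar x|))$.*

*Proof.* We have $0\le\phi(t,y)\le\frac12\phi(2t,0)+\frac12\phi(0,2y)$. By convexity, $|p|\le C\varpi(r)$ and $q\le C\varpi(r)$ for $t,|y|\le r$. Also $q\ge-|p|$. So $(t,y)\mapsto(X(t,y),y)$ is a bi-Lipschitz parametrization of the exterior of $L$ near $\bar x$. There $\nabla u=-(1,p)/(1-q)$. ∎

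**Lemma 2.** *Fix $\Lambda\ge1$. Let $\phi$ be any Lipschitz convex function on $[0,\rho]\times B_{2\rho}$. Let $\ell=h+\beta\cdot y-Kt$, with $0<h\le\Lambda\rho^2$ and $0<K\le\Lambda\sqrt h$, and put $S=\{\phi<\ell\}$. Assume (5) and:*

- *$S\subset[0,\rho/8]\times B_\rho$, and $|\phi|\le\Lambda h$ on $S$;*
- *$\phi(0,0)=0$, $\phi(0,\cdot)\le\ell(0,\cdot)$ on $B_{\rho/\Lambda}$, and $\phi(0,\cdot)\le\Lambda\rho^2$ on $B_{2\rho}$.*

*Then $\phi(c\sqrt h,0)\le h$, where $c=c(\Lambda,n)>0$.*

*Proof.* Let $T$ be the maximum of $t$ on the convex set $\bar S$. This set contains $\{0\}\times B_{\rho/\Lambda}$, so $|S|$ is comparable to $T\rho^d$.

At a differentiability point of $S$, compare the tangent plane with $\phi(0,y+\rho p/|p|)$. This gives $\rho|p|\le C\rho^2+t|q|$. Thus $|p|\le C\rho+|q|/8$, and
$$|p|^2\le C\rho|p|+q^2/64.$$
On each segment in $S$, the variation of $\phi$ is at most $4\Lambda h$. Hence $\int_S|p|\le ChT\rho^{d-1}$. Inserting these bounds in (5) gives $\int_Sq^2\le Ch|S|$. Therefore
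$$ch\rho^d\le\int(\ell-\phi)_+(0,y)\,dy=\int_S(q+K)\le C\sqrt h\,T\rho^d,$$
so $T\ge c\sqrt h$.

Finally, $\bar S$ contains a point $(T,y^*)$ and the point $(0,-y^*/\Lambda)$. It therefore contains $(T/(1+\Lambda),0)$. ∎

## 3. The slope estimates

### Proof of Theorem 2(a)

Place the origin so that $B_\varrho\subset L$. Then $b\ge\varrho$ in (1). Let $\|\cdot\|$ be the gauge of $\mathcal C$ on $\{t\ge0\}$. For $s>0$ the body
$$\mathcal C_s=\{(x,t)\in\mathcal C:(1+sT)\|(x,t)\|\le1+st\}$$
is admissible. Its lateral boundary is the image of that of $\mathcal C$ under
$$(x,t)\mapsto\frac{(x,t)}{1+s(T-t)_+}.$$
For $t<T$ this map is projective, and it replaces $v$ by $v+sb/(1+sT)$. Hence
$$0\ge J(\mathcal C_s)-J(\mathcal C)=\int_0^T\!\!\int_{\partial L_t}\left[\frac{1+sT}{(1+s(T-t))^{n+1}}\,g\Big(v+\frac{sb}{1+sT}\Big)-g(v)\right].$$
Differentiating at $s=0$ gives
$$\int_0^T\!\!\int_{\partial L_t} b\,g'(v)\le\int_0^T\!\!\int_{\partial L_t} g(v)\,(nT-(n+1)t)\le\frac n4\operatorname{Per}(\Omega)T^2 .$$
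Since $g'(v)\ge(1-v)/2$ on $[0,1]$,
$$\int_0^T\!\!\int_{\partial L_t}(1-v)\le\frac{n\operatorname{Per}(\Omega)}{2\varrho}T^2. \tag{6}$$
On the graph of $u$ we have $dx=v\,d\mathcal H^{n-1}dt$, so (a) follows. ∎

### Proof of Theorem 2(b)

For a regular rim point $\bar x$ let
$$\sigma(\bar x,t)=\max\{s:\bar x+s\nu(\bar x)\in L_t\},\qquad e=t-\sigma.$$
In the frame at $\bar x$ we have $e(\bar x,t)=\phi(t,0)$. This function is nonnegative, convex and zero at $t=0$, hence nondecreasing.

If $(\bar x+\sigma\nu,t)$ is a regular point of $\partial\mathcal C$, then $(\nu\cdot\omega)\sigma_t=v$, so $e_t\le1-v$. The nearest-point map $\partial L_t\to\partial L$ is 1-Lipschitz. Therefore (6) gives
$$\int_{\partial L}e(\bar x,T)\,d\mathcal H^{n-1}\le CT^2. \tag{7}$$
So $\sum_l4^ll^{-2}e(\bar x,2^{-l})<\infty$ almost everywhere, the sum being over large $l$. At such points $\phi(t,0)=O(t^2\log^2t)$. By Alexandrov's theorem, $\phi(0,y)=O(|y|^2)$ at almost every rim point. Apply Lemma 1. ∎

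### Proof of Theorem 1(b)

Let $n=2$ and suppose $L$ has an inner tangent disc at $\bar x$. Points outside $\Sigma$ will have one by part (a). In the frame at $\bar x$, the function $f(y)=\phi(0,y)$ satisfies $0\le f\le Cy^2$. By Lemma 1 it suffices to prove $\phi(t,0)=O(t^2)$.

If $f=0$ near $0$, this follows from (7) and Jensen's inequality in $y$.

Otherwise, for small $\sigma>0$ let $h+\beta y$ be the affine function equal to $f$ at $\pm\sigma$. Then $0<h\le C\sigma^2$ and $|\beta|\le h/\sigma$. We check the hypotheses of Lemma 2 with $\rho=2\sigma$ and $K=K_0\sqrt h$, where $K_0$ is a large constant.

On $S$ we have $0\le\phi\le5h-Kt$, so $t\le\rho/8$. Let $p=f'(\sigma+)\in[0,1]$. By convexity $p-\beta\ge h/\sigma$, so $p\le2(p-\beta)$. Applying (2) at regular rim points with $y\downarrow\sigma$ gives
$$\phi(t,y)\ge f(\sigma)+p(y-\sigma)-tp^2/2 .$$
Thus $\phi-\ell\ge(p-\beta)(y-\sigma-t)$. With the symmetric estimate, this shows that $|y|<\sigma+t<\rho$ on $S$.

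The cut is therefore local, (5) holds, and the remaining hypotheses are immediate. Lemma 2 gives $\phi(c\sqrt h,0)\le h$. As $\sigma$ varies, $h$ takes all small positive values. ∎

## 4. The rim has no parabolic blow-up

Consider optimal bodies $\mathcal C_j$ for possibly different data $(\Omega_j,M_j)$, with tops $L^j$ and chart functions $X_j$, where $X_j(0,0)=0$. Given positive numbers $\delta_j\to0$, put $\phi_j=(t-X_j)/\delta_j$.

**Proposition 3.** *The following conditions cannot all hold:*

1. *$M_j\to\infty$;*
2. *each compact subset of $\{x_1<0\}$ lies in $L^j$ for large $j$;*
3. *$\phi_j(0,y)\to\phi_0(y)=\frac12Ay\cdot y$ locally uniformly, with $A$ positive definite.*

Suppose they hold, and put $a=\operatorname{tr}A$. In this section constants depend only on $A$ and $n$. We have
$$W_j:=\delta_j^{-2}W(\delta_j\,\cdot)\longrightarrow W_\infty(q,p)=\tfrac12(q^2-|p|^2)\quad\text{in }C^2_{\rm loc}.$$

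### Step 1. The limit

Let $\hat{\mathcal C}_j$ be the intersection of $\{t\le M_j\}$ with all the half-spaces (1) and (2). It agrees with $\mathcal C_j$ for $t\ge0$. For $t<0$ its section is $\{x:B_{|t|}(x)\subset L^j\}$. Use this body to extend $\phi_j$ convexly to $t<0$.

At a differentiability point $y_0$ of $\phi_j(0,\cdot)$, with gradient $p$, inequality (2) reads
$$\phi_j(t,y)\ge\phi_j(0,y_0)+p\cdot(y-y_0)-t\,\delta_j^{-1}\Big(\sqrt{1+\delta_j^2|p|^2}-1\Big).$$
The last term is $O(\delta_j)$ on bounded sets. So $\liminf\phi_j\ge\phi_0$, locally uniformly. For $t<0$, equality holds for some $y_0$ with $|y-y_0|\le|t|$: take a nearest rim point, which is necessarily regular. Hence $\phi_j\to\phi_0$ on $\{t\le0\}$.

Inequality (5) is homogeneous, so it holds for $\phi_j$. For fixed $h>0$ and large $j$, apply Lemma 2 with
$$\ell=h-\sqrt h\,t,\qquad \rho=\rho_0\sqrt h,$$
where $\rho_0$ is a large constant. We get $\phi_j(c\sqrt h,0)\le h$. By convexity the $\phi_j$ are locally bounded. A subsequence converges locally uniformly to a finite convex function $\phi$ on $\mathbb R^n$.

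Let $\mathcal M$ be the class of finite convex functions $\phi$ on $\mathbb R^n$ such that:

- $\phi=\phi_0$ for $t\le0$;
- (4) holds with $W_\infty$ in place of $W$, whenever $\psi$ is convex and $\psi<\phi$ on $\partial U\cap\{t\ge0\}$.

Gradients of convergent convex functions converge almost everywhere and locally boundedly. So our limit lies in $\mathcal M$, and $\mathcal M$ is closed under locally uniform convergence.

Write $D=\phi-\phi_0$. The class $\mathcal M$ is invariant under translation of $D$ in $y$, because adding a linear function of $y$ to both $\phi$ and $\psi$ does not change (4) for $W_\infty$. Members of $\mathcal M$ satisfy $D_t\ge0$ and (5). Applying Lemma 2 to all translates gives
$$0\le D\le Ct^2,\qquad\text{and by convexity}\qquad |\nabla D|\le C\ \text{ for }t\le2.$$
In particular $\mathcal M$ is compact, and $D$ is differentiable on $\{t=0\}$ with zero gradient.

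For $T\in(0,1]$ and large $h$, put
$$E=\{\phi_0<h\},\qquad \tau(y)=T\,(1-\phi_0(y)/h).$$
On $E$ we have $|y|\le C\sqrt h$ and $|\nabla\tau|\le Ch^{-1/2}$. Write $\langle\cdot\rangle$ for the average over $y\in E$. The estimates in Steps 2 and 3 are uniform in $T$.

### Step 2. An inequality from cutting

Let $K=h/T$ and use (4) with $\psi=(1-s)\phi+s(h-Kt)$. Then
$$\max(\phi,\psi)=\phi+sK\zeta,\qquad \zeta=(\tau-t-D/K)_+.$$
Letting $s\downarrow0$ and integrating the $\nabla\phi_0$ term by parts, we get
$$\int_{t>0}\big(D_t\zeta_t-\nabla_yD\cdot\nabla_y\zeta+a\zeta\big)\ge0 .$$
For $y\in E$, $\zeta$ is positive on an interval $0\le t<\tau(y)+O(1/h)$. There $\zeta_t=-1+O(1/h)$ and $\nabla_y\zeta=O(h^{-1/2})$. Hence
$$\big\langle D(\tau(y),y)\big\rangle\le\frac a2\langle\tau^2\rangle+Ch^{-1/2}. \tag{8}$$

### Step 3. An inequality from stretching

We prove
$$\Big\langle\max_{0\le t\le1}\big(a\tau(y)t-D(t,y)\big)\Big\rangle\le\frac a2\langle\tau^2\rangle+Ch^{-1/2}. \tag{9}$$
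The variation used here need not be local, so we perform it before taking the limit. Fix $h$ and $T$. The symbol $o(1)$ refers to $j\to\infty$.

**The variation.** Now let $K=h/(aT)$. Use the affine coordinates $(t,y,\xi)$, where $\xi=(t-x_1)/\delta_j$, and let $P=(-K,0,-h)$. For a convex body $\mathcal B$ define
$$\mathcal B^s=\big((1-s)\mathcal B+s\operatorname{conv}(\mathcal B\cup\{P\})\big)\cap\{t\ge0\}.$$
For large $j$, the point $P$ projects into $L^j$. So $\hat{\mathcal C}_j^s$ is admissible, and $J(\hat{\mathcal C}_j^s)\le J(\hat{\mathcal C}_j^0)$.

Approximate $\hat{\mathcal C}_j$ by a smooth body $\mathcal B_j$ of positive curvature. Choose it so close that $\mathcal B_j$ converges locally to the epigraph of $\phi$, and
$$J(\mathcal B_j^{1/j})-J(\mathcal B_j^0)\le\delta_j^2/j^2. \tag{10}$$
Let $\xi=\varphi(t,y)$ be the lower boundary of $\mathcal B_j$, with the index $j$ suppressed. Then $\varphi\to\phi$ locally uniformly. Since $\phi$ is differentiable on $\{t=0\}$,
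$$\nabla\varphi(\theta_j,y)\to(0,Ay)\quad\text{locally uniformly, whenever }\theta_j\to0. \tag{11}$$

**The visible region.** Consider supporting hyperplanes that weakly separate $P$ from $\mathcal B_j$. They meet the segment from $P$ to $(0,0,1)$, so every sequence of them has a convergent subsequence. Since $\phi$ is finite everywhere, any limit is the graph of an affine minorant $qt+p\cdot y-c_0$ of $\phi$, with $Kq+c_0\le h$. As $\phi=\phi_0$ for $t\le0$, we have $q\ge0$ and $c_0\ge\frac12A^{-1}p\cdot p$.

For large $j$, the part of $\partial\mathcal B_j$ visible from $P$ is therefore the graph of $\varphi$ over the compact set $\{w\ge0\}$, where
$$z=(t+K,y),\qquad w=h+\varphi-z\cdot\nabla\varphi,\qquad \nabla w=-\nabla^2\varphi\,z .$$
On this set $|\varphi_t|\le C$ and $|\nabla_y\varphi|\le C\sqrt h$.

Let $(t,y)$ be in this set, with $t\ge0$ and $|y|>R\sqrt h$ for a large constant $R$. Use monotonicity of $\nabla\varphi$ between $(t,y)$ and $(0,R\sqrt h\,y/|y|)$, together with (11). This gives $\sqrt h\,(|y|-R\sqrt h)\le Ct$. Since $h\le aK$, we conclude that
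$$|y|\le Ch^{-1/2}(t+K)\quad\text{on }\{w\ge0,\ t\ge0\}. \tag{12}$$

**The first variation.** Put
$$V_\theta=\{w>0,\ t>\theta\},\qquad \theta(s)=\frac{sK}{1-s},\qquad G=\tfrac12\big(1-\delta_j^2W_j(\nabla\varphi)\big).$$
The variation replaces the visible part by its image under the homothety with centre $P$ and ratio $1-s$. It joins this image to the invisible part by segments, along each of which the tangent plane is constant. With $\mathbf m$ the outer normal of $\{w>0\}$, this gives
$$J(\mathcal B_j^s)-J(\mathcal B_j^0)=(1-s)^n\int_{V_{\theta(s)}}G-\int_{V_0}G+\int_0^s(1-\sigma)^{n-1}\int_{\{w=0,\ t>\theta(\sigma)\}}G\,z\cdot\mathbf m\;d\mathcal H^{n-1}d\sigma .$$
This expression is absolutely continuous in $s$. Since $\theta'=(K+\theta)/(1-s)$, the divergence theorem shows that its derivative is, for almost every $s$,
$$(1-s)^{n-1}\int_{V_{\theta(s)}}z\cdot\nabla G=\frac{\delta_j^2}2(1-s)^{n-1}\int_{V_{\theta(s)}}\nabla W_j(\nabla\varphi)\cdot\nabla w .$$
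By (10) there is $\theta=\theta_j\to0$ for which the last integral is at most $o(1)$. Put $V=V_\theta$ and
$$I_t=\int_Vw\,\varphi_{tt},\qquad I_y=\int_Vw\,\Delta_y\varphi .$$

Integrate that last integral by parts. The boundary term on $t=\theta$ is $o(1)$, by (11), (12) and $\partial_qW_\infty(0,p)=0$. On $V$ we have $\nabla^2W_j(\nabla\varphi)=\operatorname{diag}(1,-1,\dots,-1)+o(1)$ uniformly. Since $\nabla^2\varphi\ge0$, we obtain
$$I_y\le I_t+o(1)(1+I_t+I_y).$$

**Estimate of $I_t$.** Let $\eta=y/(t+K)$. The vector field $Y=(1,\eta/d)/(t+K)$ is divergence free. Integrating $\operatorname{div}(w^2Y/2)$ over $V$ gives
$$\int_Vw\,\nabla^2\varphi\big[(1,\eta),(1,\eta/d)\big]=\frac1{2(K+\theta)}\int w_+(\theta,y)^2\,dy .$$
By (12), the left side is $I_t+O(h^{-1/2})(I_t+I_y)$. By (11), $w(\theta,y)\to h-\phi_0=Ka\tau$. Combining this with the previous inequality gives, for large $h$,
$$\limsup_j\frac{I_y}{K}\le(1+Ch^{-1/2})\frac{a^2}2\int_E\tau^2. \tag{13}$$

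**Estimate of $I_y$.** Put $D_j=\varphi-\phi_0$. On $[0,1]\times E$, for large $j$, we have $|D_j|+|\nabla D_j|\le C$ and $\partial_tD_j\ge-o(1)$. Hence on this set
$$w/K\ge f-\partial_tD_j,\qquad f=a\tau-C_1h^{-1/2},$$
for a suitable constant $C_1>0$.

The function $\zeta=(f-\partial_tD_j)_+$ vanishes for $y$ near $\partial E$. Since $\Delta_y\varphi\ge0$,
$$I_y/K\ge\int_E\int_\theta^1\zeta\,(a+\Delta_yD_j)\,dt\,dy .$$
By convexity, for each $y$ the function $\zeta$ is positive precisely on an initial interval of $[\theta,1]$, ending at some $t_*(y)$. Therefore
$$\int_\theta^1\zeta\,dt=\max_{0\le t\le1}(ft-D(t,y))+o(1).$$
Integrating by parts in $y$, and then integrating $\frac12\partial_t|\nabla_yD_j|^2$ in $t$, we also get
$$\begin{aligned}\int_E\int_\theta^1\zeta\,\Delta_yD_j&=\int_E\int_\theta^{t_*}(\nabla_y\partial_tD_j-\nabla f)\cdot\nabla_yD_j\\&\ge-\frac12\int_E|\nabla_yD_j(\theta,y)|^2\,dy-Ch^{-1/2}|E| .\end{aligned}$$
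The last integral tends to zero by (11). Comparison with (13) proves (9).

### Step 4. Rigidity

For $0\le\sigma\le1$ define the gap in Fenchel's inequality,
$$\Gamma(\sigma,y)=\max_{0\le t\le1}\big(a\sigma t-D(t,y)\big)-\big(a\sigma^2-D(\sigma,y)\big)\ge0 .$$
Adding (8) and (9) gives $\langle\Gamma(\tau(y),y)\rangle\le Ch^{-1/2}$. Integrating over $T\in(0,1)$, we obtain
$$\int_{\{\phi_0<h/2\}}\int_0^{1/2}\Gamma\,d\sigma\,dy\le Ch^{-1/2}|E| .$$
The ellipsoid $\{\phi_0<h/2\}$ contains at least $c|E|$ disjoint unit balls. Letting $h\to\infty$, we find unit balls over which the integral of $\int_0^{1/2}\Gamma\,d\sigma$ tends to zero.

Translate these balls to the origin and use compactness of $\mathcal M$. We obtain a member of $\mathcal M$, again called $\phi$, with $\Gamma=0$ on $(0,\frac12)\times B_1$. This says that $a\sigma$ is a subgradient of $D(\cdot,y)$ at each $\sigma\in(0,\frac12)$. Hence
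$$\phi=\phi_0+at^2/2\quad\text{on }U=(0,\tfrac12)\times B_1 .$$

### Step 5. Instability

Put $s=(t-\frac14)/2$ and $\zeta=\varepsilon(\frac1{100}-s^2-|y|^2)$. For small $\varepsilon>0$, the quadratic $\psi=\phi_0+at^2/2+\zeta$ is convex, and $\psi<\phi$ on $\partial U$.

Since $\phi_{tt}-\Delta_y\phi=0$ in $U$, the term of (4) that is linear in $\zeta_+$ vanishes. The left side of (4) is therefore
$$\int W_\infty(\nabla\zeta_+)\,dt\,dy=\varepsilon^2\int_{\{s^2+|y|^2<1/100\}}(s^2-4|y|^2)\,ds\,dy<0 .$$
This contradicts $\phi\in\mathcal M$ and proves Proposition 3. ∎

## 5. The curvature of the rim

### Proof of Theorem 2(c)

Suppose that $\phi(0,y)=\frac12Ay\cdot y+o(|y|^2)$ in the frame at $\bar x$, with $A$ positive definite. The dilates $j\mathcal C$ are optimal for the dilated data. With $\delta_j=1/j$ they contradict Proposition 3. The almost-everywhere statement follows from Alexandrov's theorem. ∎

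### Proof of Theorem 1(a)

All arcs below are half-open. Chord length and arc length are comparable on a closed convex curve. So there is $N=N(L)\ge1$ such that, for every short arc $I$ with midpoint $x_I$, the set $\partial L\cap B_{|I|}(x_I)$ lies in the concentric arc $NI$ of length $N|I|$.

**Claim.** *There is an absolute integer $m\ge4$ with the following property. For every planar minimizer, each sufficiently short arc $I$ with $\kappa(NI)\le1/m$ satisfies*
$$\sum_{i=1}^m\sqrt{|I_i|\,\kappa(I_i)}\le\Big(1-\frac1m\Big)\sqrt{|I|\,\kappa(I)},$$
*where $I_1,\dots,I_m$ divide $I$ into equal parts.*

Suppose not. Then for each $m=j$ some minimizer has arbitrarily short arcs violating the inequality. For such an arc $\kappa(I)>0$, and the numbers $\pi_i=\kappa(I_i)/\kappa(I)$ satisfy
$$\sum_i(\sqrt{\pi_i}-j^{-1/2})^2<2/j.$$
Hence $\sum_i|\pi_i-1/j|=O(j^{-1/2})$. The normalized distribution function of $\kappa$ on $I$ is thus within $O(j^{-1/2})$ of the linear one.

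Dilate so that $I$ has length $j^{1/4}$. Put its midpoint at the origin, with $e_1$ a one-sided outer normal there, and let $\delta_j=j^{-1/4}\kappa(I)$. At arclength $s$ from the origin, the tangent angle is $\delta_j(s+O(j^{-1/4}))$. So $\phi_j(0,y)\to y^2/2$ locally uniformly.

Within $B_{j^{1/4}}$, the dilated rim lies on an arc that turns by at most $1/j$. This gives condition 2 of Proposition 3. Choosing the arcs short enough gives $M_j\to\infty$. This contradicts Proposition 3 and proves the claim.

We finish with a standard argument using Hellinger sums. Divide the rim successively into $m^l$ equal arcs, $l=1,2,\dots$, and let $H_l=\sum_I\sqrt{|I|\kappa(I)}$, summed over generation $l$. Since $\kappa(\partial L)=2\pi$, the number of arcs in a generation with $\kappa(NI)>1/m$ is bounded. The claim and the Cauchy–Schwarz inequality give, for large $l$,
$$H_{l+1}\le(1-1/m)H_l+Cm^{-l/2}.$$
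Define $\gamma$ by $m^{-2\gamma}=1-1/m$. Then $H_l\le Cm^{-2\gamma l}$.

Call $I$ *heavy* if $\kappa(I)>|I|^{1+2\gamma}$. For a heavy arc, $|I|\le|I|^{-\gamma}\sqrt{|I|\kappa(I)}$. So generation $l$ has at most $Cm^{(1-\gamma)l}$ heavy arcs.

Let $\Sigma$ be the set of points lying in $3I$ for infinitely many heavy arcs $I$. The count gives $\dim_H\Sigma\le1-\gamma$. If $\bar x\notin\Sigma$, then in all late generations neither the arc containing $\bar x$ nor its two neighbours is heavy. This gives the turning estimate.

Finally, the non-heavy arcs of generation $l$ have total $\kappa$-measure $O(m^{-2\gamma l})$. Fatou's lemma gives $\kappa(\partial L\setminus\Sigma)=0$. ∎

## 6. Regular polygons: proof of Theorem 3

Constants now depend only on $k$. Newton's profile is the solution of
$$(r\,g'(r'))'=g(r'),\qquad r'(0)=1,\qquad r(M)=1. \tag{14}$$
We have $g(1)=\frac12$, $g'(1)=0$ and $g''(1)=-\frac12$. For small $M$, the profile is obtained by rescaling the local solution with $r(0)=r'(0)=1$. It satisfies $r''(0)=-1/r(0)$, so it is increasing and concave, with $r'=1+O(M)$.

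The body $\bar{\mathcal C}$ with sections $r(t)\Omega$ is therefore admissible. Its slope is $1/r'=1+t/r(0)+O(t^2)$, which is the stated expansion. It remains to show that every optimal body $\mathcal C$ equals $\bar{\mathcal C}$. By (1), its sections satisfy $(1-M)\Omega\subset L_t\subset\Omega$.

**Reduction to sections.** Put $\mu=g'(r')$ and $\lambda=g(r')-\mu r'=\frac12+O(M)$. Then $\mu(0)=0$ and $r\mu'=\lambda$. The function $g$ is concave on $[0,1]$, and uniformly concave near 1, so
$$g(v)\le\lambda+\mu v-c(v-r')^2\qquad(0\le v\le1).$$
Integrate this over the lateral surface, use $\frac d{dt}|L_t|=\int_{\partial L_t}v$, and integrate by parts in $t$. With
$$\Psi_t(H)=\operatorname{Per}(H)-|H|/r(t),\qquad \mathcal R=\int_0^M\!\!\int_{\partial L_t}(v-r')^2,$$
we obtain
$$J(\mathcal C)-J(\bar{\mathcal C})\le\int_0^M\lambda\,[\Psi_t(L_t)-\Psi_t(r\Omega)]\,dt-c\mathcal R. \tag{15}$$

**An inequality for each section.** Let $\theta(t)$ be the Hausdorff distance between $L_t$ and $r(t)\Omega$. Over the middle half $I$ of the $i$-th side of $\Omega$, write $\partial L_t$ as a graph $X_i(t,y)$, measured from the centre. By concavity, $|\partial_yX_i|\le C\theta$ there. Put
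$$\Delta(t)^2=\sum_i\int_I(X_i-r)^2\,dy.$$
We claim that for small $M$,
$$\Psi_t(L_t)-\Psi_t(r\Omega)\le C\Delta^2-\theta^2. \tag{16}$$

Let $z_i$ be the vertices of $\Omega$. Choose $a_i\in L_t$ maximizing $x\cdot z_i$, so that $a_i=z_i+O(M)$. Let $Q$ be the polygon with vertices $a_i$, and put $\varepsilon=\max_i|a_i-rz_i|$.

As a function of the vertices, $\Psi_t$ is critical at $r\Omega$. Indeed, by symmetry it suffices to test dilations, and $\operatorname{Per}(r\Omega)=2|r\Omega|/r$. Hence
$$\Psi_t(Q)\le\Psi_t(r\Omega)+C\varepsilon^2.$$

The set $L_t\setminus Q$ consists of caps over the sides of $Q$, with heights $\eta_i=O(M)$. Each cap is bounded by a concave graph with inclination at most $\pi/k+O(M)$. So the $i$-th cap adds:

- at most $\eta_i\,(2\tan\frac\pi{2k}+O(M))$ to the perimeter;
- at least $\eta_i\,(\tan\frac\pi k+O(M))$ to the area.

Since $\tan\frac\pi k>2\tan\frac\pi{2k}$, we get $\Psi_t(L_t)\le\Psi_t(Q)-c\eta$, where $\eta=\max\eta_i$.

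On $I$, the $i$-th side of $Q$ is an affine graph within $C\eta$ of $X_i$. Thus $\varepsilon\le C(\Delta+\eta)$. Also $\theta\le\varepsilon+\eta$. Consequently
$$\Psi_t(L_t)-\Psi_t(r\Omega)+\theta^2\le C\Delta^2+C\eta^2-c\eta\le C\Delta^2,$$
which is (16).

**Conclusion.** We have $\partial_tX_i=v\sqrt{1+(\partial_yX_i)^2}$, so
$$|\partial_t(X_i-r)|\le|v-r'|+C\theta.$$
Moreover $X_i=r$ at $t=M$. By the Cauchy–Schwarz inequality,
$$\int_0^M\Delta^2\le CM^2\Big(\mathcal R+\int_0^M\theta^2\Big).$$
Now (15) and (16) give
$$0\le J(\mathcal C)-J(\bar{\mathcal C})\le(CM^2-c)\Big(\mathcal R+\int_0^M\theta^2\Big).$$
For small $M$ this forces $\theta\equiv0$, that is, $\mathcal C=\bar{\mathcal C}$. ∎

## References

1. F. Brock, V. Ferone, B. Kawohl, *A symmetry problem in the calculus of variations*, Calc. Var. 4 (1996), 593–599.
2. G. Buttazzo, V. Ferone, B. Kawohl, *Minimum problems over sets of concave functions and related questions*, Math. Nachr. 173 (1995), 71–89.
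3. G. Buttazzo, *The problem of minimal resistance, old and new*, arXiv:2511.01041.
4. T. Lachand-Robert, É. Oudet, *Minimizing within convex bodies using a convex hull method*, SIAM J. Optim. 16, 368–379.
5. T. Lachand-Robert, M. A. Peletier, *Newton's problem of the body of minimal resistance in the class of convex developable functions*, Math. Nachr. 226 (2001), 153–176.
6. A. Plakhov, *Behavior of convex surfaces near ridge points*, arXiv:1906.02320.
7. A. Plakhov, *On generalized Newton's aerodynamic problem*, Trudy Moskov. Mat. Obshch. 82 (2021), 217–226.
8. A. Plakhov, *Method of nose stretching in Newton's problem of minimal resistance*, arXiv:2003.06682.
9. A. Plakhov, *On the structure of singular points of a solution to Newton's least resistance problem*, arXiv:2203.14235.
10. A. Plakhov, *A solution to Newton's least resistance problem is uniquely defined by its singular set*, arXiv:2109.14207.
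11. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
12. G. Wachsmuth, *The numerical solution of Newton's problem of least resistance*, Math. Program. 147 (2014), 331–350.
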